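\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\NIM}{\operatorname{NIM}}
\newcommand{\Zge}{\mathbb Z_{\ge0}}
\newcommand{\rd}[1]{\lfloor #1\rfloor_t}
\setlist[enumerate]{itemsep=.35em,topsep=.5em}

\title{A Short Proof of the Remoteness Formula\\ for Exact $\NIM(n,k)$ with $n\leq 3k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gurvich, Naumova,
Parfenov, and Vyalyi that determines the P-positions and the Smith remoteness
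function of Exact $\NIM(n,k)$ for $2k\leq n\leq 3k$. In this game the players
take turns reducing exactly $k$ out of $n$ piles.
\newline
The proof rounds each pile down to a binary submask of an integer $t$.
A position has rank at least $t$ exactly when, after rounding, every bit of $t$
occurs in at least $2k$ piles. An optimal move from a P-position just rounds
$k$ piles. An optimal move from an N-position is found by lowering one pile at
a time until $k$ piles have changed and then deleting surplus bits. Counting
tokens shows that the result is a P-position.
\end{abstract}

\section{Introduction and background}

\subsection{Outcomes and the Smith remoteness function}

We consider finite impartial games under normal play, so a player who has no
move loses. A position is an N-position if the player to move can force a win,
and a P-position otherwise. Smith~\cite{S66} refined this classification by the
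\emph{remoteness} $R(x)$, the number of moves played from $x$ if the winner
hurries and the loser delays. The P-positions are those of even remoteness.
A move that lowers the remoteness by exactly one is called \emph{optimal}.

\subsection{Related work}

Bouton~\cite{B02} solved Nim in 1901 by writing the piles in binary.
In 1910, Moore~\cite{M10} did the same for the game in which up to $k$ piles
may be reduced at once: a position is P when the number of piles containing
each bit is a multiple of $k+1$.

Exact $\NIM(n,k)$ requires that exactly $k$ piles be reduced. Boros, Gurvich,
Ho, Makino, and Mur\v{s}i\v{c}~\cite{BGHMM18} found its Sprague--Grundy
function for $n\leq 2k$. Its remoteness for $n=2k$ follows from a theorem of
Boros, Gurvich, Makino, and Vyalyi on hypergraph
Nim~\cite[Theorem~11]{BGMV24}. The next case, $\NIM(5,2)$, was explored by
computer in~\cite{GPV23}. The recent remoteness formulas of~\cite{GN26,SX26}
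concern a different game, the slow one, in which each chosen pile loses a
single token.

In November 2026, Gurvich, Naumova, Parfenov, and Vyalyi~\cite{GNPV26} solved
Exact $\NIM(n,k)$ for all $2k\leq n\leq 3k$. They introduced two invariants of
a position, its rank and its capacity, and expressed the outcome and the
remoteness through them. Their proof, the only earlier one known to us, is
built on a left-to-right scan of the binary digits that maintains a shrinking
set of active piles. Most of the work goes into the move from an N-position.
It uses a normal form for rank-preserving decreases, justified by a four-part
induction comparing two scans, and then two separate constructions of the move.

\subsection{Our contribution}

We prove the main theorem of~\cite{GNPV26} in full, with no scan and no normal
form; see Theorem~\ref{thm:matrix}. Two observations make this possible.

First, the normalization used in~\cite{GNPV26} amounts to rounding each pile
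down to a submask of the rank. In this form it is visibly monotone, and the
rank can be replaced by any integer $t$. This yields a test for the inequality
``rank $\geq t$'' (Lemma~\ref{lem:round}), which gives the move from a
P-position at once and lets us bound the capacity by counting tokens.

Second, a rank-preserving decrease between rounded positions can be carried out
one pile at a time (Proposition~\ref{prop:step}). So we may stop it when exactly
$k$ piles have changed, and one construction serves all N-positions.

Besides the theorem and its two invariants, we owe to~\cite{GNPV26} the
reduction to statements about a single move, the counting argument of
Lemma~\ref{lem:rank}, the device of completing a decreased pile with the low
bits of the rank, and the saturation step in Lemma~\ref{lem:N}. Counting tokens
bit by bit is used for Moore's game in~\cite[Section~2]{BGMV24}. Everything we
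need is proved below. We do not revisit the algorithmic results
of~\cite{GNPV26}.

\section{Main results}

\subsection{Preliminaries}

Let $k\geq1$ and $n=2k+r$, where $0\leq r\leq k$. Positions are vectors
$x\in\Zge^n$, and inequalities between them are coordinatewise. There is a move
$x\to y$, and $y$ is an \emph{option} of $x$, when $y\leq x$ and the two vectors
differ in exactly $k$ piles. The remoteness is given by
\begin{equation}\label{eq:remoteness}
R(x)=\begin{cases}
0,&\text{if $x$ has no options},\\
1+\min\{R(y):x\to y,\ R(y)\text{ even}\},&\text{if some option has even remoteness},\\
1+\max\{R(y):x\to y\},&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Bits and submasks}

A nonnegative integer \emph{has bit $j$} if $2^j$ occurs in its binary
expansion, and \emph{lacks} it otherwise. We write $\vee$ for bitwise OR and
call $u$ a \emph{submask} of $t$ if every bit of $u$ is a bit of $t$; in this
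case $u\leq t$. We use two familiar facts. The highest bit in which two numbers
differ belongs to the larger one. If two numbers agree in all bits $\geq j$,
then every number between them agrees with them in these bits.

\subsection{Rank and capacity}

Following~\cite{GNPV26}, the \emph{rank} and the \emph{capacity} of a position
$x$ are
\[
b(x)=\min_{\substack{I\subseteq\{1,\dots,n\}\\|I|=r+1}}\ \bigvee_{i\in I}x_i,
\qquad\qquad
A(x)=\max_{\substack{y\leq x\\ b(y)=b(x)}}\bigl|\{i:y_i<x_i\}\bigr|.
\]
Given an integer $t\geq0$, call a pile \emph{marked} if it is not a submask of
$t$, and let $e_t(x)$ be the number of marked piles of $x$. The inequality
$e_t(x)<2k$ says that some $r+1$ piles are submasks of $t$. It implies
$b(x)\leq t$, and it holds for $t=b(x)$. Hence
\begin{equation}\label{eq:rank}
b(x)=\min\{t:e_t(x)<2k\}.
\end{equation}

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem~2.2]{GNPV26}}]\label{thm:matrix}
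Let $2k\leq n\leq 3k$. Every position $x$ of Exact $\NIM(n,k)$ satisfies
\begin{equation}\label{eq:main}
R(x)=\begin{cases}
2b(x),&\text{if }A(x)<k,\\
2b(x)+1,&\text{if }A(x)\geq k.
\end{cases}
\end{equation}
In particular, $x$ is a P-position if and only if $A(x)<k$.
\end{theorem}

The theorem follows from three statements about a single move.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:rank} If $A(x)<k$ and either $x\to y$ or $y\to x$, then
$b(y)\leq b(x)$ (Lemma~\ref{lem:rank}).
\item\label{it:P} If $b(x)>0$, then some option $y$ of $x$ has
$b(y)\geq b(x)-1$ (Lemma~\ref{lem:P}).
\item\label{it:N} If $A(x)\geq k$, then some option $y$ of $x$ has $b(y)=b(x)$
and $A(y)<k$ (Lemma~\ref{lem:N}).
\end{enumerate}
To see this, use induction on the number of tokens and assume~\eqref{eq:main}
for all options of $x$.

Let $A(x)<k$ and $x\to y$. Then $b(y)\leq b(x)$ by~\ref{it:rank}, and equality
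would give $A(x)\geq k$. So $b(y)<b(x)$. Now~\ref{it:rank}, with $x$ and $y$
exchanged, rules out $A(y)<k$. Thus every option has odd remoteness
$2b(y)+1\leq 2b(x)-1$. If $b(x)=0$, there can be no options, and $R(x)=0$.
Otherwise the bound is attained by~\ref{it:P}, and~\eqref{eq:remoteness} gives
$R(x)=2b(x)$.

Let $A(x)\geq k$. An option $y$ of even remoteness has $A(y)<k$, so
$R(y)=2b(y)\geq 2b(x)$ by~\ref{it:rank}. This bound is attained
by~\ref{it:N}, and~\eqref{eq:remoteness} gives $R(x)=2b(x)+1$.

It remains to prove the three statements. They all rest on the lemma of the
next subsection.

\subsection{Rounding and covers}

For integers $u,t\geq0$, let $\rd{u}$ be the largest submask of $t$ that does
not exceed $u$. For a position $x$, put $\rd{x}=(\rd{x_1},\dots,\rd{x_n})$.
This \emph{rounding} decreases exactly the marked piles, and it is monotone:
$y\leq x$ implies $\rd{y}\leq\rd{x}$.

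A position $z$ is a \emph{$t$-cover} if all its piles are submasks of $t$ and
each bit of $t$ is absent from at most $r$ piles. In a $t$-cover any $r+1$
piles have OR equal to $t$, and each bit of $t$ occurs in at least $n-r=2k$
piles. Therefore
\begin{equation}\label{eq:cover}
b(z)=t\qquad\text{and}\qquad z_1+\dots+z_n\geq 2kt
\qquad\text{for every $t$-cover $z$.}
\end{equation}

\begin{lemma}\label{lem:round}
For every position $x$ and integer $t\geq0$, we have $b(x)\geq t$ if and only
if $\rd{x}$ is a $t$-cover.
\end{lemma}
\begin{proof}
Fix a set $I$ of $r+1$ piles and put $u=\bigvee_{i\in I}x_i$. It suffices to
show that $u<t$ if and only if some bit of $t$ is absent from all $\rd{x_i}$,
$i\in I$.

Suppose $u<t$, and let $j$ be the highest bit in which they differ. Then $t$
has bit $j$, and each $x_i$, $i\in I$, lacks it. Deleting the bits below $j$
from $x_i$ leaves a submask $v$ of $t$. Since $v\leq\rd{x_i}\leq x_i$, the
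number $\rd{x_i}$ lacks bit $j$ too.

Conversely, suppose that a bit $j$ of $t$ is absent from all $\rd{x_i}$,
$i\in I$. Adding bit $j$ to $\rd{x_i}$ and deleting the bits below $j$ gives a
larger submask $v$ of $t$. By maximality, $\rd{x_i}\leq x_i\leq v-1$, so $x_i$
agrees with $\rd{x_i}$ in all bits $\geq j$. Thus $u$ lacks bit $j$, and all its
higher bits are bits of $t$. Hence $u<t$.
\end{proof}

\subsection{Rank changes after a move}

\begin{lemma}\label{lem:rank}
If $A(x)<k$ and $y$ differs from $x$ in $k$ piles, then $b(y)\leq b(x)$.
\end{lemma}
\begin{proof}
Let $t=b(x)$. By Lemma~\ref{lem:round} and~\eqref{eq:cover}, the position
$\rd{x}$ has rank $t$, so $e_t(x)\leq A(x)<k$. Then $e_t(y)<2k$, and
$b(y)\leq t$ by~\eqref{eq:rank}.
\end{proof}

\subsection{An optimal move from a P-position}

\begin{lemma}\label{lem:P}
If $b(x)>0$, then there is a move $x\to y$ with $b(y)\geq b(x)-1$.
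\end{lemma}
\begin{proof}
Let $t=b(x)-1$. By~\eqref{eq:rank}, at least $2k$ piles are marked. Rounding any
$k$ of them is a move $x\to y$ with $\rd{y}=\rd{x}$. Since $b(x)\geq t$,
Lemma~\ref{lem:round} gives $b(y)\geq t$.
\end{proof}

\subsection{An optimal move from an N-position}

\begin{lemma}\label{lem:N}
If $A(x)\geq k$, then there is a move $x\to y$ with $b(y)=b(x)$ and $A(y)<k$.
\end{lemma}

We first show that one can descend from a cover to a smaller cover by changing
one pile at a time.

\begin{proposition}\label{prop:step}
Let $z\leq c$ be distinct $t$-covers. Then some $t$-cover $c'$ with
$z\leq c'\leq c$ differs from $c$ in exactly one pile.
\end{proposition}
\begin{proof}
Let $j$ be the highest bit in which $c_p$ and $z_p$ differ for some pile $p$,
and fix such a $p$. Since $z\leq c$, every pile that has bit $j$ in $z$ has it
in $c$. In particular, $c_p$ has bit $j$ and $z_p$ lacks it. Form $c'$ from $c$
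by deleting bit $j$ from pile $p$ and giving this pile all the bits of $t$
below $j$. Then $z_p\leq c'_p<c_p$. Bit $j$ occurs in $c'$ wherever it occurs
in $z$, and every other bit occurs in $c'$ wherever it occurs in $c$. So $c'$
is a $t$-cover.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
Let $t=b(x)$. Choose $w\leq x$ of rank $t$ that differs from $x$ in at least $k$
piles. By Lemma~\ref{lem:round}, both positions $\rd{w}\leq\rd{x}$ are
$t$-covers.

\emph{Choosing the piles.}
Descend from $x$ to $\rd{w}$, lowering one pile at each step: first round the
marked piles one by one to reach $\rd{x}$, and then apply
Proposition~\ref{prop:step} repeatedly. Every position on the way rounds to a
$t$-cover. The number of piles that differ from $x$ starts at $0$, grows by at
most one per step, and ends at $k$ or more. Stop when it equals $k$. Let $y$ be
the position reached and $S$ the set of $k$ decreased piles. No pile of $S$ is
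marked in $y$. Since the marked piles were lowered first and $e_t(x)<2k$
by~\eqref{eq:rank},
\begin{equation}\label{eq:few}
e_t(y)=\max\{e_t(x)-k,\,0\}<k.
\end{equation}

\emph{Saturating.}
If a bit of $t$ is absent from fewer than $r$ piles of $\rd{y}$, then some pile
of $S$ has it, because $|S|=k\geq r$. Delete the bit from this pile of $y$. The
pile is unmarked and stays so, and hence $\rd{y}$ undergoes the same deletion.
Thus $x\to y$ is still a move, $\rd{y}$ is still a $t$-cover, and $e_t(y)$ is
unchanged. Repeat until every bit of $t$ is absent from exactly $r$ piles of
$\rd{y}$. Then $\rd{y}$ contains exactly $2kt$ tokens.

\emph{Counting tokens.}
We have $b(y)\geq t$ by Lemma~\ref{lem:round}, and $b(y)\leq t$
by~\eqref{eq:rank} and~\eqref{eq:few}. Let $v\leq y$ be any position of rank
$t$. Then $\rd{v}$ is a $t$-cover, so by~\eqref{eq:cover} it contains at least
$2kt$ tokens. As $\rd{v}\leq\rd{y}$, this forces $\rd{v}=\rd{y}$. Hence
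$\rd{y}\leq v\leq y$, and $v$ can differ from $y$ only in the marked piles of
$y$. Therefore $A(y)\leq e_t(y)<k$.
\end{proof}

The proof of Theorem~\ref{thm:matrix} is now complete.

For an example, take $x=(5,6,7,7,9)$ in $\NIM(5,2)$. Here $r=1$ and $t=7$, and
we may choose the $7$-cover $w=(3,5,6,7,7)$. The descent begins with
\[
(5,6,7,7,9),\qquad (5,6,7,7,7),\qquad (3,6,7,7,7),
\]
and stops there with $S=\{1,5\}$. All five piles have the bit of value $2$.
Deleting it from the last pile gives $y=(3,6,7,7,5)$, which has $28=2kt$ tokens.
Thus $R(x)=15$ and $R(y)=14$.

\begin{remark}\label{rem:sharp}
The hypothesis $n\leq3k$ was used only for saturating. It cannot be relaxed:
formula~\eqref{eq:main} fails for every pair $(n,k)$ with $n>3k$. Let $x$
consist of $r+1$ piles of size $1$ and $2k-1$ piles of size $2$, where
$r=n-2k$. Then $b(x)=1$ and $A(x)\geq 2k-1\geq k$, so~\eqref{eq:main} would give
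$R(x)=3$. But any first move leaves at least $2k+1$ nonempty piles, at least
$k-1$ of them of size $2$. The second player can reply so as to empty at most
one pile. After the third move at least $k$ piles are still nonempty, and the
game goes on.
\end{remark}

\section*{Conclusion}

The outcome and the remoteness of Exact $\NIM(n,k)$ with $2k\leq n\leq3k$
follow from three properties of $t$-covers. They are the roundings of the
positions of rank at least $t$, they contain at least $2kt$ tokens, and any two
comparable ones are joined by single-pile steps. All three properties hold for
every $n\geq2k$. What can fail for $n>3k$ is that $k$ piles no longer suffice to
remove all surplus bits, and Remark~\ref{rem:sharp} shows that a different
formula is needed there.

\section*{Statement about AI usage}

This note and its proofs were written by Claude, an AI model. No step relies on
computer calculation, and the proofs have not been machine-checked.

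\begin{thebibliography}{99}
\small
\setlength{\itemsep}{3pt}

\bibitem{BGHMM18}
E.~Boros, V.~Gurvich, N.B.~Ho, K.~Makino, P.~Mur\v{s}i\v{c},
On the Sprague--Grundy function of Exact $k$-Nim,
Discrete Appl. Math. 239 (2018) 1--14. Preprint: arXiv:1508.04484.

\bibitem{BGMV24}
E.~Boros, V.~Gurvich, K.~Makino, M.~Vyalyi,
Computing remoteness functions of Moore, Wythoff, and Euclid's games,
Int. J. Game Theory 53 (2024) 1315--1333. Preprint: arXiv:2311.02685.

\bibitem{B02}
C.L.~Bouton,
Nim, a game with a complete mathematical theory,
Ann. Math. (2) 3 (1901--1902) 35--39.

\bibitem{GN26}
V.~Gurvich, M.~Naumova,
Smith remoteness for Exact Slow Nim with two-pile moves and at most six piles,
arXiv:2612.11129 (2026).

\bibitem{GNPV26}
V.~Gurvich, M.~Naumova, A.~Parfenov, M.~Vyalyi,
Computing the remoteness function of Exact $\NIM(n,k)$ with $n\leq3k$,
arXiv preprint (November 2026).

\bibitem{GPV23}
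V.~Gurvich, A.~Parfenov, M.~Vyalyi,
Experimental study of the game Exact $\mathrm{Nim}(5,2)$,
arXiv:2311.18772 (2023).

\bibitem{M10}
E.H.~Moore,
A generalization of the game called Nim,
Ann. Math. (2) 11 (3) (1910) 93--94.

\bibitem{SX26}
R.~S\'anchez Gal\'an, Y.~Xu,
A general reduction and explicit remoteness formulas for exact slow $2$-Nim,
arXiv:2611.27343 (2026).

\bibitem{S66}
C.A.B.~Smith,
Graphs and composite games,
J. Combin. Theory 1 (1966) 51--81.

\end{thebibliography}
\end{document}
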